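\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\A{\mathcal{A}}
\def\K{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\fm{\mathfrak{m}}
\def\fp{\mathfrak{p}}
\def\a{\mathrm{a}}
\def\<{\langle}
\def\>{\rangle}
\def\Aut{\operatorname{Aut}}
\def\rv{\operatorname{rv}}
\def\RV{\mathrm{RV}}

\title[Analytic AKE-theory with lifts in any residue characteristic]{Analytic Ax-Kochen-Ershov theory with lifts in arbitrary residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an Ax-Kochen-Ershov theorem for valued fields with separated analytic structure, expanded by lifts of the residue field and the value group. It covers all algebraically maximal Kaplansky fields, in any characteristic, and all finitely ramified fields with perfect residue field. The two lifts inherit only the structure of a field and of an ordered group. Bhardwaj and van den Dries proved this in equicharacteristic $0$ for certain valuation rings with principal maximal ideal. In mixed characteristic the proof rests on an analytic Mann theorem for Teichm\"uller representatives, which also gives a version for arbitrary ramification. For Hahn fields the Kaplansky condition is necessary. Finally, if $C$ is an infinite field of positive characteristic, then $(C[[t]],C)$ defines every countable subset of $C^n$.
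\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
The theorem of Ax and Kochen \cite{AK} and Ershov \cite{Er} reduces the elementary theory of a henselian valued field of equicharacteristic $0$ to the theories of its residue field and value group. Analytic functions entered the subject through Denef and van den Dries \cite{DD} and Lipshitz \cite{L}. Cluckers and Lipshitz \cite{CL} later gave a general notion of a valued field with analytic structure.

Bhardwaj and van den Dries \cite{BD}, prompted by a result in \cite{BCN}, showed that one can add to such a field predicates for a coefficient field and a monomial group, and that no new structure appears on these two sets. Their equivalence theorem \cite[Theorem 10.2]{BD} has three hypotheses. The residue characteristic is $0$. The analytic functions come from a noetherian adic ring. The valuation ring is \emph{viable}, which forces the value group to have a least positive element.

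Here we remove the second and third hypothesis, and we weaken the first. In mixed characteristic the coefficient field is replaced by a set of Teichm\"uller representatives. Our main result, Theorem~\ref{main} with Corollary~\ref{induced}, says:

\medskip\noindent
\emph{For any separated analytic structure in the sense of \cite{CL}, the equivalence theorem and the induced structure theorem with both lifts hold for all algebraically maximal Kaplansky fields, and for all finitely ramified fields with perfect residue field.}

\medskip\noindent
The first class contains all henselian fields of equicharacteristic $0$ and all algebraically closed valued fields. For Hahn fields the result is best possible: the induced structure theorem holds for $C(\!(t^\Gamma)\!)$ if and only if this field is Kaplansky (Theorem~\ref{hahn}). For the remaining fields of mixed characteristic with such lifts, Theorem~\ref{ramified} gives a reduction to the leading term structures. We make no claim about a further reduction in that case.

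Several special cases were known. Without analytic functions, van den Dries \cite{D1} treated Witt vectors with their Teichm\"uller representatives. Algebraically closed valued fields with a coefficient field go back to Delon; see \cite[Section 6]{HK}. With analytic functions but without a monomial group, the case of $W(\F_p^{\a})$ is covered by work of Rideau \cite{R}, since there the representatives are definable from the Witt Frobenius.

\subsection*{A typical case}
Expand the valued field $\mathbb{C}_p$ by all functions given by power series that converge on a closed unit polydisc. Add predicates for the group $\mu$ of roots of unity of order prime to $p$, and for a group $p^{\Q}$ of compatible rational powers of $p$. Identify $\mu$ with $(\F_p^{\a})^\times$ by reduction, and $p^\Q$ with $\Q$. Then each definable subset of $\mu^m\times(p^{\Q})^n$ is a finite union of products of a constructible set and a semilinear set, and the whole structure has NIP.

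The difficulty in mixed characteristic is that the representative of $1+x$ is a $p$-adic limit of algebraic functions of the representative of $x$. Analytic functions are also such limits, so they might relate the two representatives. Theorem~\ref{mann} shows that this does not happen: multiplicatively independent representatives are analytically independent. This is a relative of the theorems of Mann \cite{M} and Tate and Voloch \cite{TV}. For roots of unity, analytic versions of those theorems are due to Neira \cite{Ne} and Serban \cite{S}. We need a version for nonstandard fields and arbitrary terms, and we prove it by deforming the representatives along a derivation.

\subsection*{Positive characteristic}
The introduction of \cite{BD} leaves open whether $(C[[t]],C)$ induces only the field structure on $C$ when $\operatorname{char}C>0$. For infinite perfect $C$, Cherlin \cite[\S2]{Ch} had shown that this pair is undecidable, which already points to a negative answer. Theorem~\ref{countable} shows that for every infinite $C$ of positive characteristic, all countable subsets of $C^n$ are definable in the pair.

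\subsection*{Contents of Sections 2--7}
Section~\ref{analytic} collects what we need from \cite{CL}. Section~\ref{coeff} introduces coefficient sets and shows that they are conjugate modulo $p$. Section~\ref{free} draws two consequences from Hensel minimality, and Section~\ref{mannsec} proves the Mann theorem. The equivalence theorems are in Section~\ref{ake}, and Section~\ref{limits} discusses their hypotheses.

\subsection*{Notation and terminology}
Valuations are nontrivial, also on subfields that we call valued. A valued field $K$ has valuation $v$, valuation ring $R_K$, maximal ideal $\fm_K$, residue field $k_K$, and value group $\Gamma_K$. The residue of $a$ is $\bar a$, and $a\sim b$ means $v(a-b)>v(a)$. The residue characteristic is $p$, possibly $0$. We write $F^{\a}$ for the algebraic closure of a field $F$. Definable means definable with parameters.

We call $K$ \emph{Kaplansky} if it is henselian and either $p=0$ or no finite extension of $K$ has degree divisible by $p$. These are the algebraically maximal Kaplansky fields of the literature, and their residue fields are perfect. We call $K$ \emph{finitely ramified} if it is henselian of mixed characteristic and the interval $[0,vp]$ in $\Gamma_K$ is finite.

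\section{Valued Fields with Analytic Structure}\label{analytic}

\noindent
\emph{Throughout, $\A=(A_{m,n})$ is a separated Weierstrass system} \cite[Section 4.1]{CL}. An \emph{$\A$-field} is a valued field $K$ with separated analytic $\A$-structure. Thus each element of $A_{m,n}$ gives a function $R_K^m\times\fm_K^n\to R_K$, which we extend by $0$. The language $\cL$ is that of valued fields with symbols for these functions and for $x\mapsto x^{-1}$. An \emph{$\A$-subfield} is a nontrivially valued $\cL$-substructure. For an $\A$-subfield $E$, we let $E\<X\>$ be the $\A$-subfield generated by $E\cup X$.

Examples are listed in \cite[Section 4.4]{CL}. The viable $A$-fields of \cite{BD} are $\A$-fields for $A_{m,n}=A\<X_1,\dots,X_m\>[[Y_1,\dots,Y_n]]$, and the new operations are given by terms in the old ones; see \cite[Section 9]{BD}.

We use the following results of Cluckers and Lipshitz, valid in all characteristics.
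\begin{enumerate}
\item[(F1)] An $\A$-field is henselian, and its analytic structure extends uniquely to its algebraic closure \cite[4.5.10, 4.5.11]{CL}.
\item[(F2)] The $\cL$-theory of algebraically closed $\A$-fields eliminates quantifiers \cite[4.5.15]{CL}.
\item[(F3)] Let $E$ be an algebraically closed $\A$-field and $\tau(Z)$ a one-variable $\cL$-term over $E$. Outside a finite set, $R_E$ is covered by finitely many sets $U$, quantifier-free definable in the valued field $E$, on each of which $\tau=ru$. Here $r\in E(Z)$, and $u\colon U\to E^\times$ takes finitely many values modulo $1+\fm_E$ \cite[5.5.3]{CL}.
\end{enumerate}
In \cite{CL}, (F2) is worded for one field at a time. The elimination procedure uses only identities in the Weierstrass system and quantifier elimination for algebraically closed valued fields, so its output does not depend on the field; compare \cite{LR}.

\medskip\noindent
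\emph{From now on $\Omega$ is a highly saturated and strongly homogeneous algebraically closed $\A$-field, with valuation ring $R$ and maximal ideal $\fm$. Its $\A$-subfields are understood to be small, and $E$ is one of them.}

\medskip\noindent
By (F1) and (F2), $E^{\a}$ is an elementary substructure of $\Omega$. Hence $E\<X\>^{\a}$ is the model-theoretic algebraic closure of $E\cup X$. Every $\cL$-embedding $f\colon E\to\Omega$ extends to an automorphism of $\Omega$, and every field embedding $E^{\a}\to\Omega$ extending $f$ is an $\cL$-embedding. The next lemma is the counterpart of results in \cite[Section 9]{BD}.

\begin{lemma}\label{one}
Let $a\in\Omega$.
\begin{enumerate}
\item[(i)] If $E$ is algebraically closed, then $E\<a\>$ is an immediate extension of $E(a)$.
\item[(ii)] A valued field embedding $E(a)\to\Omega$ whose restriction to $E$ is an $\cL$-embedding extends uniquely to an $\cL$-embedding $E\<a\>\to\Omega$.
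\end{enumerate}
\end{lemma}
\begin{proof}
In (ii), extend the embedding to a valued field embedding of $E(a)^{\a}$, and compose with an automorphism of $\Omega$. This arranges that $E$ is algebraically closed and fixed pointwise. Let $a'$ be the image of $a$. In both parts we can assume $a\in R\setminus E$.

Let $\tau$ be a term over $E$. By (F3) and $E\preceq\Omega$, there is a set $U\ni a$, quantifier-free definable over $E$ in the valued field language, with the following property. Either $\tau=0$ on $U$, or there are $r_1,\dots,r_l\in E(Z)^\times$ such that each $z\in U$ satisfies $\tau(z)\sim r_i(z)$ for some $i$. This gives (i). As $a'\in U$, it also gives $\tau(a)=0\Leftrightarrow\tau(a')=0$. Finally, $\tau(a)\in R$ iff the function named by $1\in A_{1,0}$ is nonzero at $\tau(a)$. So $\tau(a)\mapsto\tau(a')$ is an $\cL$-embedding.
\end{proof}

\begin{lemma}\label{gauss}
Let $a,a'\in R^d$, with $\bar a_1,\dots,\bar a_d$ algebraically independent over $k_E$. Then $E\<a\>^{\a}$ has residue field $k_E(\bar a)^{\a}$ and value group $\Q\Gamma_E$. Each embedding $h\colon k_E(\bar a)^{\a}\to k_\Omega$ over $k_E$ with $h(\bar a)=\bar a'$ is induced by some $\sigma\in\Aut(\Omega|E)$ with $\sigma a=a'$.
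\end{lemma}
\begin{proof}
For henselian $F$ the map $\Aut(F^{\a}|F)\to\Aut(k_F^{\a}|k_F)$ is onto. This settles $d=0$. For the inductive step put $M=E\<a_1,\dots,a_{d-1}\>^{\a}$, and take a suitable embedding $f$ of $M$. Both $M(a_d)$ and $f(M)(a_d')$ carry the Gauss valuation. By Lemma~\ref{one}, $f$ extends to $M\<a_d\>$ with $a_d\mapsto a'_d$, and $M\<a_d\>$ has residue field $k_M(\bar a_d)$ and value group $\Gamma_M$. Now apply the first sentence to $F=M\<a_d\>$.
\end{proof}

\noindent
The next lemma, which is classical, is where the hypotheses of the main theorem enter.

\begin{lemma}\label{alg}
Let $K,K'$ be both Kaplansky or both finitely ramified. Let $F\subseteq K$ be a henselian subfield such that $k_F$ is algebraically closed in $k_K$ and $\Gamma_F$ is pure in $\Gamma_K$, and let $F'\subseteq K'$ be likewise. Then $F^{\a}\cap K$ is an algebraically maximal immediate extension of $F$. Every valued field isomorphism $F\to F'$ extends to an isomorphism $F^{\a}\cap K\to F'^{\a}\cap K'$.
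\end{lemma}
\begin{proof}
Put $M=F^{\a}\cap K$. Clearly $M$ is immediate over $F$. In equicharacteristic $0$ and in the finitely ramified case, $F$ is algebraically maximal \cite[Corollary 4.22]{D2}, so $M=F$. Otherwise $K$ is perfect, hence so is $M$, and $K|M$ is regular. Then $M$ has no finite extension of degree divisible by $p$. So $M$ is algebraically maximal by Ostrowski's lemma, $\Gamma_F$ is $p$-divisible, and $k_F$ has no finite extension of degree divisible by $p$. Under the last two conditions the maximal immediate algebraic extension of $F$ is unique up to isomorphism over $F$; see \cite{Kap} and \cite[Section 5]{KPR}.
\end{proof}

\section{Coefficient Sets}\label{coeff}

\noindent
A \emph{coefficient map} of a valued field $K$ is a multiplicative section $s\colon k_K\to R_K$ of the residue map, with $s(0)=0$, such that
$$s(x+y)\ \equiv\ s(x)+s(y)\mod pR_K\qquad(x,y\in k_K).$$
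\emph{In mixed characteristic we also require that $k_K$ is perfect.} The image of $s$ is a \emph{coefficient set}. In equal characteristic $pR_K=0$, so a coefficient set is just a coefficient field. In a complete discretely valued field of mixed characteristic with perfect residue field, and in $\mathbb{C}_p$, the Teichm\"uller representatives form a coefficient set.

We use two elementary facts. First, $a\equiv b \bmod pR$ implies $a^{p^j}\equiv b^{p^j}\bmod p^{j+1}R$ for $a,b\in R$ and $p>0$. Second, two roots of a polynomial over a local ring are equal if they have the same residue and this residue is a simple root of the reduced polynomial.

\begin{lemma}\label{conj}
Suppose $k_E$ is perfect and $s$ is a coefficient map of $E$. Let $L$ be a finitely generated field extension of $k_E$, and let $\psi,\psi'\colon L\to R/pR$ be ring morphisms that both agree with $s$ modulo $p$ on $k_E$. Then $\psi'=\sigma\circ\psi$ for some $\sigma\in\Aut(\Omega|E)$.
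\end{lemma}
\begin{proof}
Reduction gives $k_E$-embeddings $\iota,\iota'\colon L\to k_\Omega$. Let $u$ be a separating transcendence basis of $L|k_E$, and let the tuples $a,a'$ in $R$ lift $\psi(u),\psi'(u)$. Lemma~\ref{gauss} gives $\sigma\in\Aut(\Omega|E)$ with $\sigma a=a'$ that induces $\iota'\iota^{-1}$ on $\iota(L)$. Then $\sigma\psi$ and $\psi'$ agree on $k_E(u)$, and they agree on $L$ modulo the maximal ideal of $R/pR$. Since $L|k_E(u)$ is separable algebraic, they are equal by the second fact above.
\end{proof}

\section{Free Tuples}\label{free}

\noindent
\emph{In this section $\Omega$ has mixed characteristic.} Put $\fp=\bigcap_Np^NR$. This nonzero prime ideal of $R$ is the maximal ideal of the valuation ring $R[1/p]$, which has equicharacteristic $0$. Write $a\approx b$ if $a\in b(1+\fp)$, and use this notation coordinatewise for tuples. Let $\rv_\infty\colon\Omega\to\RV_\infty$ be the quotient map for $\approx$, and let $\Omega_\infty$ be the expansion of $\Omega$ by a predicate for $R[1/p]$.

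Cluckers, Halupczok and Rideau-Kikuchi \cite[Theorem 6.2.1]{CHR} proved that $\Omega_\infty$ is $\omega$-h-minimal with respect to $R[1/p]$. The definition of h-minimality and the Jacobian property \cite[Definition 1.2.3; Theorem 1.3.1 and the remarks after it]{CHR} give:
\begin{enumerate}
\item[(F4)] Let $X\subseteq\Omega$ and $\phi\colon\Omega\to\Omega$ be definable in $\Omega_\infty$ over $E\cup\RV_\infty$. Let $D$ be a $\approx$-class disjoint from $E^{\a}$. Then $D\subseteq X$ or $D\cap X=\emptyset$, and $\rv_\infty\big(\frac{\phi(x)-\phi(y)}{x-y}\big)$ is constant for distinct $x,y\in D$.
\end{enumerate}
Indeed, these conclusions hold for all balls of $R[1/p]$ that avoid a certain finite set definable over $E$ in $\Omega_\infty$. This set is invariant under $\Aut(\Omega|E)$, so it lies in $E^{\a}$.

Call $a\in(\Omega^\times)^n$ \emph{free over $E$} if for each $i$ there is no $b\in E\<a_1,\dots,a_{i-1}\>^{\a}$ with $a_i\approx b$.

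\begin{lemma}\label{move}
Let $a\in(\Omega^\times)^n$ be free over $E$.
\begin{enumerate}
\item[(i)] Every $a'\approx a$ has the same type as $a$ over $E\cup\RV_\infty$ in $\Omega_\infty$.
\item[(ii)] An $\cL$-formula over $E$ that holds at $a$ holds on $\prod_ia_i(1+p^NR)$ for some $N$.
\item[(iii)] For each $i$, the $\approx$-class of $a_i$ is disjoint from $E\<a_j:j\neq i\>^{\a}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove (i) by induction on $n$. Let $X\ni a$ be definable over $E\cup\RV_\infty$. By (F4), the fiber of $X$ over $(a_1,\dots,a_{n-1})$ contains the class of $a_n$. This is a property of $(a_1,\dots,a_{n-1})$ expressible over $E\cup\RV_\infty$, so it holds for $(a'_1,\dots,a'_{n-1})$. Thus $a'\in X$. Saturation gives (ii). By (i), the infinitely many elements of the class of $a_i$ all have the same type over $E\cup\{a_j:j\ne i\}$, which gives (iii).
\end{proof}

\noindent
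When freeness fails, small displacements of a tuple by automorphisms satisfy a linear relation.

\begin{lemma}\label{linear}
Let $a_1,\dots,a_n$ be units of $R$. Suppose $a^-=(a_1,\dots,a_{n-1})$ is free over $E$, but $(a_1,\dots,a_n)$ is not. Then there are $N$ and a nonzero $\mu\in k_\Omega^n$ such that for all $\sigma\in\Aut(\Omega|E)$, $\delta\in p^NR\setminus\fp$, and $w\in R^n$,
$$\sigma a_i=a_i(1+\delta w_i)\ \text{ for all }i\quad\Longrightarrow\quad\mu_1\bar w_1+\dots+\mu_n\bar w_n=0.$$
\end{lemma}
\begin{proof}
Take $b_0\approx a_n$ algebraic over $E\<a^-\>$. Let $b$ be the mean of those conjugates of $b_0$ over $E\<a^-\>$ that are $\approx a_n$. Since $\fp$ is a $\Q$-vector space, $b\approx a_n$. An automorphism over $E\<a^-\>$ that preserves the class of $b$ permutes those conjugates, and so fixes $b$. Hence for some $N_0$ the ball $B=b+p^{N_0}R$ contains no other conjugate of $b$.

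Let $\theta(x,y)$ be an $\cL$-formula over $E$ such that $\theta(a^-,y)$ defines the set of conjugates of $b$. Let $\phi(x)$ be the unique $y\in B$ with $\theta(x,y)$ if there is exactly one, and $0$ otherwise. Then $\phi(a^-)=b$, and $\phi$ commutes with every $\sigma\in\Aut(\Omega|E)$ that preserves $B$. The function $\phi$ is $\cL$-definable, and it is definable in $\Omega_\infty$ over $E\cup\{\rv_\infty b\}$.

Let $i<n$. Vary the $i$th coordinate of $a^-$ within $a_i+\fp$, keeping the others fixed. By Lemma~\ref{move}(iii) and (F4), the difference quotients of $\phi$ along this line are all $\approx\lambda_i$, for a single $\lambda_i\in\Omega$. By Lemma~\ref{move}(i) the same holds, with the same $\lambda_i$, along every parallel line in the box $\prod_{j<n}(a_j+\fp)$. Changing one coordinate at a time, we get for all $h_1,\dots,h_{n-1}\in\fp$ that
\begin{equation}\label{taylor}
\phi(a^-+h)-b\ =\ \sum_{i<n}\lambda_ih_i(1+\epsilon_i)\quad\text{for some }\epsilon_1,\dots,\epsilon_{n-1}\in\fm.
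\end{equation}
This is an $\cL$-definable condition on $h$. By saturation there is $N\geqslant N_0$ such that it holds whenever all $h_i\in p^NR$.

Let $\sigma,\delta,w$ satisfy the hypothesis of the implication. Then $\sigma b-b\in a_n\delta w_n+\fp$. So $\sigma$ preserves $B$, and $\sigma b=\phi(\sigma a^-)$. Put $\lambda_n=-1$, and let $\lambda$ be one of $\lambda_1,\dots,\lambda_n$ of least valuation. Take $h_i=a_i\delta w_i$ in \eqref{taylor}, divide by $\lambda\delta$, and reduce modulo $\fm$, using $\fp\subseteq\lambda\delta\fm$. This gives the relation, with $\mu_i$ the residue of $\lambda_ia_i/\lambda$.
\end{proof}

\section{An Analytic Mann Theorem}\label{mannsec}

\noindent
\emph{In this section $E\subseteq K$ are $\A$-subfields of $\Omega$, the field $k=k_K$ is perfect, $s$ is a coefficient map of $K$ with $s(k_E)\subseteq E$, and $k_E$ is algebraically closed in $k$.} Then $k_E$ is perfect and $k^\times/k_E^\times$ is torsion-free. A tuple in $k^\times$ is \emph{independent} if it is multiplicatively independent modulo $k_E^\times$.

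\begin{theorem}\label{mann}
Suppose $K$ has mixed characteristic. If $x=(x_1,\dots,x_n)$ is independent, then $s(x)=\big(s(x_1),\dots,s(x_n)\big)$ is free over $E$.
\end{theorem}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $L=k_E(x)$.

\medskip\noindent
(1) \emph{Normalizing $x$.} The group $L^\times/k_E^\times$ is free abelian, since it embeds in the divisor group of a normal projective model of $L$. Let $\Lambda_i$ be the pure hull in this group of the subgroup generated by $x_1,\dots,x_i$. Choose $y_1,\dots,y_n\in L^\times$ such that $y_1,\dots,y_i$ is a basis of $\Lambda_i$ for each $i$. After inverting some $y_i$, we have $x_i\in y_i^{m_i}\Lambda_{i-1}$ with $m_i\geqslant1$. Moreover,
$$M_i\ :=\ E\<s(x_1),\dots,s(x_{i-1})\>^{\a}\ =\ E\<s(y_1),\dots,s(y_{i-1})\>^{\a}.$$
If $s(x_i)$ is $\approx$ to an element of $M_i$, then $s(y_i)^{m_i}-b\in\fp$ for some $b\in M_i$. As $\fp$ is prime, $s(y_i)$ is then $\approx$ to an $m_i$th root of $b$. So it suffices to show that $s(y)$ is free, and we replace $x$ by $y$.

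Now no product $x_1^{e_1}\cdots x_n^{e_n}$ with $0\ne e\in\{0,\dots,p-1\}^n$ is a $p$th power in $L$. The derivations of $L$ that kill a given such product therefore form a proper $L$-subspace. As $L$ is infinite, some derivation $\partial$ kills none of these products. Then the elements
$$\alpha_i\ :=\ \partial x_i/x_i\qquad(i=1,\dots,n)$$
are linearly independent over $\F_p$. Also $\partial$ vanishes on the perfect field $k_E$.

\medskip\noindent
(2) \emph{Deforming $s$.} Fix $\varepsilon\in\Omega$ with $v\varepsilon=\frac34vp$. Let $j\geqslant1$ and $q=p^j$. On the subfield $L^{1/q}$ of $k$ we have the derivation $\partial_j(z)=\partial(z^q)^{1/q}$. Since $\varepsilon^2\in pR$, both
$$z\mapsto s(z)\quad\text{and}\quad z\mapsto s(z)+\varepsilon\,s(\partial_jz)$$
induce ring morphisms $L^{1/q}\to R/pR$. By Lemma~\ref{conj}, some $\sigma\in\Aut(\Omega|E)$ carries the first to the second. Thus $\sigma s(x_i^{1/q})=s(x_i^{1/q})(1+\varepsilon z_i)$, where $z_i\in R$ and $\bar z_i=\alpha_i^{1/q}$. Hence
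$$\sigma s(x_i)\ =\ s(x_i)\,(1+\varepsilon z_i)^q.$$
If $z\neq0$ and $vz>vp/(p-1)$, then $(1+z)^p-1\sim pz$. For odd $p$ this gives $(1+\varepsilon z_i)^q-1\sim p^j\varepsilon z_i$. For $p=2$ we first have $(1+\varepsilon z_i)^2-1\sim\varepsilon^2z_i^2$, and then $(1+\varepsilon z_i)^q-1\sim2^{j-1}\varepsilon^2z_i^2$.

We shift $j$ by one if $p=2$. In either case we obtain for every $j\geqslant 1$ an automorphism $\sigma\in\Aut(\Omega|E)$, an element $\delta\in p^jR\setminus\fp$, and $w\in R^n$ with
$$\sigma s(x_i)=s(x_i)(1+\delta w_i),\qquad\bar w_i=\alpha_i^{1/p^j}\qquad(i=1,\dots,n).$$

\noindent
(3) \emph{Conclusion.} Suppose $s(x)$ is not free. By the inductive assumption Lemma~\ref{linear} applies. It gives a nonzero $\mu\in k_\Omega^n$ with $\sum_i\mu_i\alpha_i^{1/p^j}=0$ for all large $j$. Take $J$ large and put $\beta_i=\alpha_i^{1/p^J}$. Then $\sum_i\mu_i\beta_i^{p^l}=0$ for $l=0,\dots,n-1$. But the $\beta_i$ are linearly independent over $\F_p$, so the Moore determinant $\det(\beta_i^{p^l})$ is nonzero. This is a contradiction.
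\end{proof}

\noindent
Here is a more concrete form of the theorem. It is not needed later.

\begin{corollary}
Let $F$ be an $\A$-field of mixed characteristic with coefficient set $C$, and let $X\subseteq F^n$ be quantifier-free $\cL$-definable with empty interior. Then $X\cap(C^\times)^n$ is covered by finitely many sets $\{z:z_1^{e_1}\cdots z_n^{e_n}=c\}$ with $0\ne e\in\Z^n$ and $c\in C^\times$.
\end{corollary}
\begin{proof}
Otherwise, in some elementary extension of $(F,C)$, the set $X$ has a point $s(x)$ with $x$ independent modulo $k_F^\times$. By Theorem~\ref{mann} and Lemma~\ref{move}(ii) this is an interior point.
\end{proof}

\subsection*{Adjoining representatives}
The characteristic of $K$ is now arbitrary.

\begin{proposition}\label{adjoin}
Let $k_1$ be a perfect field with $k_E\subseteq k_1\subseteq k$.
\begin{enumerate}
\item[(i)] The residue field of $E\<s(k_1)\>$ is algebraic over $k_1$, and its value group is contained in $\Q\Gamma_E$.
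\item[(ii)] Let $K'$ be an $\A$-subfield of $\Omega$ with coefficient map $s'$. Let $f\colon E\to K'$ be an $\cL$-embedding and $h\colon k_1\to k_{K'}$ a field embedding with $fs=s'h$ on $k_E$. Then $f$ extends to an $\cL$-embedding $E\<s(k_1)\>\to K'$ with $fs=s'h$ on $k_1$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i) we can assume that $k_1|k_E$ has a finite transcendence basis $u$. By Lemma~\ref{gauss}, $M_0=E\<s(u)\>^{\a}$ has residue field $k_1^{\a}$ and value group $\Q\Gamma_E$. In equal characteristic $s(k_1)\subseteq M_0$ and we are done. Assume mixed characteristic.

The $z\in k_1$ with $s(z)\in R_{M_0}+pR$ form a subfield that contains the perfect hull $L_0$ of $k_E(u)$. Let $z\in k_1$ be arbitrary. Apply $s$ to the coefficients of its minimum polynomial over $L_0$. The result is congruent modulo $p$ to a monic polynomial over $R_{M_0}$, which has a root $b\in R_{M_0}$ with $\bar b=z$. By uniqueness of simple roots in $R/pR$ we get $s(z)\equiv b\bmod pR$. Applying this to $z^{1/p^N}$ and taking $p^N$th powers yields
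\begin{equation}\label{approx}
s(z)\in M_0+p^NR\qquad\text{for all }z\in k_1\text{ and all }N.
\end{equation}

Extend $u$ to an independent tuple $(u,x_1,\dots,x_n)$ in $k_1^\times$, and put $M_i=M_{i-1}\<s(x_i)\>^{\a}$. Any finite subset of $s(k_1)$ lies in such a field $M_n$. By Theorem~\ref{mann}, each value $v(s(x_i)-b)$ with $b\in M_{i-1}$ is below some $Nvp$. So by \eqref{approx} there is no largest such value. Hence each $s(x_i)-b$ is $\sim$ to an element of $M_{i-1}$. Since $M_{i-1}$ is algebraically closed, $M_{i-1}(s(x_i))$ is immediate over $M_{i-1}$. By Lemma~\ref{one}(i), so is $M_i$. This proves (i).

For (ii) we move $K'$ by an automorphism of $\Omega$ to arrange that $f$ is the identity. We must show that $s(x)$ and $s'(hx)$ have the same type over $E$ in $\Omega$, for each finite tuple $x$ in $k_1^\times$. In equal characteristic this is Lemma~\ref{conj}.

In mixed characteristic we can assume that $x$ is independent, because $s$ and $s'h$ are multiplicative and $k_1^\times/k_E^\times$ is torsion-free. Let $\theta$ be a formula over $E$ that holds at $s(x)$. By Theorem~\ref{mann} and Lemma~\ref{move}(ii), there is $N$ such that $\theta$ holds at all tuples congruent to $s(x)$ modulo $p^N$. Lemma~\ref{conj} for $L=k_E(x^{1/p^N})$ gives $\sigma\in\Aut(\Omega|E)$ with $\sigma s'(hx^{1/p^N})\equiv s(x^{1/p^N})\bmod p$. Then $\sigma s'(hx)\equiv s(x)\bmod p^N$, so $\theta$ holds at $s'(hx)$.
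\end{proof}

\section{Equivalence Theorems and Induced Structure}\label{ake}

\noindent
An \emph{$\A$-field with lifts} is a structure $\K=(K,C,G)$, where $K$ is an $\A$-field, $C=s(k_K)$ is a coefficient set, and $G$ is a monomial group, that is, a subgroup of $K^\times$ mapped bijectively onto $\Gamma_K$ by $v$. \emph{In this section $\K$ and $\K'=(K',C',G')$ are $\A$-fields with lifts and with perfect residue fields $k,k'$.} Their value groups are $\Gamma,\Gamma'$ and their coefficient maps are $s,s'$.

\subsection*{Good and closed substructures}
An $\A$-subfield $E$ of $K$ is a \emph{good substructure} of $\K$ if:
\begin{itemize}
\item $s(k_E)\subseteq E$, and $G_E:=G\cap E$ is a monomial group of $E$;
\item in mixed characteristic, $k_E$ is algebraically closed in $k$ or algebraic over $\F_p$.
\end{itemize}
Elementary substructures are good. Isomorphisms between good substructures are required to respect $\cL$ and both predicates. A good substructure is \emph{closed} if it is algebraically closed in $K$.

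\begin{lemma}\label{closed}
Let $E$ be a good substructure of $\K$.
\begin{enumerate}
\item[(i)] $E^{\a}\cap K$ is closed. Its residue field is $k_E^{\a}\cap k$ and its value group is $\Q\Gamma_E\cap\Gamma$.
\item[(ii)] If $E$ is closed and the subfield $k_1\supseteq k_E$ is algebraically closed in $k$, then $E\<s(k_1)\>$ is good, with residue field $k_1$ and value group $\Gamma_E$.
\item[(iii)] If $E$ is closed, $g\in G\setminus E$, and $G_1$ is the pure hull of $G_Eg^{\Z}$ in $G$, then $E\<G_1\>$ is good, with residue field $k_E$ and value group $v(G_1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The pure hull of $G_E$ in $G$ is algebraic over $E$. So is $s(k_E^{\a}\cap k)$: in equal characteristic $s$ is a field embedding, and in mixed characteristic its new elements, if any, are roots of unity. This gives (i). In particular, for closed $E$ the field $k_E$ is algebraically closed in $k$, and $\Gamma_E$ is pure in $\Gamma$. Now (ii) follows from Proposition~\ref{adjoin}(i). In (iii) we have $vg\notin\Q\Gamma_E$. By Lemma~\ref{one}(i), $E\<g\>^{\a}$ has residue field $k_E^{\a}$ and value group $\Q\Gamma_E+\Q vg$. Intersect these with $k$ and $\Gamma$.
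\end{proof}

\subsection*{The equivalence theorem}
In the next theorem the residue fields may carry extra relations, and so may the value groups. These relations then count as part of $\K$ and $\K'$.

\begin{theorem}\label{main}
Suppose $K$ and $K'$ are both Kaplansky or both finitely ramified. Let $f\colon E\to E'$ be an isomorphism between good substructures of $\K$ and $\K'$ that induces partial elementary maps from $k$ to $k'$ and from $\Gamma$ to $\Gamma'$. Then $f$ is a partial elementary map from $\K$ to $\K'$.
\end{theorem}
\begin{proof}
Let $\kappa=|E|+|\cL|$. We can assume that $\K$ and $\K'$ are $\kappa^+$-saturated, and by (F2) that $K,K'\subseteq\Omega$. Call a map \emph{admissible} if it satisfies the hypothesis on $f$, and its domain and range are closed and of size at most $\kappa$. We prove four extension statements. In (1)--(3), $f\colon E\to E'$ is any admissible map.

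\medskip\noindent
(0) \emph{The given $f$ has an admissible extension.} Let $k_1=k_E^{\a}\cap k$, let $G_1$ be the pure hull of $G_E$ in $G$, and define $k_1',G_1'$ likewise. The maps induced by $f$ extend to partial elementary bijections $h\colon k_1\to k'_1$ and $\eta\colon G_1\to G'_1$, where we identify $G,G'$ with $\Gamma,\Gamma'$.

In equal characteristic $E_1:=E(s(k_1))$ is $E\otimes_{s(k_E)}s(k_1)$. In mixed characteristic it is the unramified extension of $E$ with residue field $k_1$, and is either $E$ or generated over $E$ by roots of unity of order prime to $p$. In both cases $E_1$ has residue field $k_1$ and value group $\Gamma_E$, and $f$ extends to $E_1$ with $fs=s'h$. Next, representatives of $G_1/G_E$ have values in distinct cosets of $\Gamma_E$, so they form a basis of $F=E_1(G_1)$ over $E_1$. Thus $F$ has residue field $k_1$ and value group $v(G_1)$, and $f$ extends to $F$ by $\eta$. Lemma~\ref{alg} extends this map to an isomorphism $E^{\a}\cap K\to E'^{\a}\cap K'$. It is an $\cL$-isomorphism by (F1), and so it is admissible.

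\medskip\noindent
(1) \emph{For $x\in k$, some admissible extension of $f$ is defined at $s(x)$.} Let $k_1=k_E(x)^{\a}\cap k$. By saturation the map induced on $k_E$ extends to a partial elementary map $h\colon k_1\to k'$, and $h(k_1)$ is algebraically closed in $k'$. Proposition~\ref{adjoin}(ii) extends $f$ to $E\<s(k_1)\>\to E'\<s'(hk_1)\>$. Now use Lemmas~\ref{closed}(ii) and~\ref{alg}.

\medskip\noindent
(2) \emph{For $g\in G\setminus E$, some admissible extension of $f$ is defined at $g$.} Take $G_1$ as in Lemma~\ref{closed}(iii), and extend $f|_{G_E}$ to a partial elementary map $\eta\colon G_1\to G'$. Its image is pure. The group $G_1$ is an increasing union of groups $G_Eg_i^{\Z}$. For each $i$, the map $f$ extends to a valued field embedding of $E(g_i)$ with $g_i\mapsto\eta(g_i)$, and then uniquely to $E\<g_i\>$ by Lemma~\ref{one}(ii). Take the union, and use Lemmas~\ref{closed}(iii) and~\ref{alg}.

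\medskip\noindent
(3) \emph{If $a\in K\setminus E$ and $E\<a\>$ is immediate over $E$, then some admissible extension of $f$ is defined at $a$.} The element $a$ is a pseudolimit of a pseudocauchy sequence in $E$ that has no pseudolimit in $E$. By Lemma~\ref{alg}, $E$ is algebraically maximal, so this sequence is of transcendental type. By saturation its image under $f$ has a pseudolimit $a'\in K'$. By \cite[Theorem 2]{Kap}, $f$ extends to a valued field isomorphism $E(a)\to E'(a')$. Now use Lemmas~\ref{one}(ii) and~\ref{alg}.

\medskip\noindent
We finish with the chain argument of \cite[Theorem 10.2]{BD}. Let $f\colon E\to E'$ be admissible and $a\in K$. The union of a chain of at most $\kappa$ admissible maps is admissible. Iterating (1) and (2) therefore gives successive admissible extensions of $f$ with domains $E=E_0\subseteq E_1\subseteq\cdots$, such that the residue field and value group of $E_n\<a\>$ are contained in those of $E_{n+1}$. Let $E_\omega=\bigcup_nE_n$. Then $E_\omega\<a\>$ is immediate over $E_\omega$, so by (3) some admissible extension of $f$ is defined at $a$. By symmetry the admissible maps form a back-and-forth system.
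\end{proof}

\subsection*{Arbitrary ramification}
Suppose $K$ has mixed characteristic. For $n\geqslant1$ let $\rv_n\colon K\to\RV_n=K/(1+n\fm_K)$ be the leading term map. Let $\RV(\K)$ be the structure with sorts $\RV_n$, with a relation for each $\cL$-formula whose free variables range over these sorts, and with the predicates $\rv_n(C)$ and $\rv_n(G)$. Extra relations on these sorts are allowed. Let $\K^\circ$ be the $\A$-field $K$ together with $\RV(\K)$. Thus $\K^\circ$ has predicates for the leading terms of $C$ and $G$, but not for $C$ and $G$ themselves.

Field quantifiers can be eliminated in $\K^\circ$ by \cite[Theorem 6.3.7]{CL}; see \cite[Appendix A]{R} for the addition of relations on the leading term sorts. In other words:
\begin{enumerate}
\item[(F5)] An isomorphism between $\A$-subfields of $K$ and $K'$ is partial elementary from $\K^\circ$ to $\K'^\circ$ if it induces a partial elementary map from $\RV(\K)$ to $\RV(\K')$.
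\end{enumerate}

\begin{theorem}\label{ramified}
Suppose $K$ and $K'$ have mixed characteristic. Let $f\colon E\to E'$ be an isomorphism between good substructures that induces a partial elementary map from $\RV(\K)$ to $\RV(\K')$. Then $f$ is a partial elementary map from $\K$ to $\K'$.
\end{theorem}
\begin{proof}
We keep the setup of the previous proof, with admissibility now referring to the new hypothesis. It suffices to prove (0)--(3). Below, \emph{elementary} means partial elementary from $\K^\circ$ to $\K'^\circ$. By (F5), $f$ is elementary, and by saturation it extends elementarily to any set of size at most $\kappa$. An elementary map on a closed substructure of size at most $\kappa$ is admissible as soon as it sends elements of $C$ into $C'$ and elements of $G$ into $G'$.

Let $\tilde f$ be an elementary extension of $f$, and let $c\in C^\times$ be in its domain. Then $\rv_n\tilde f(c)\in\rv_n(C')$ for all $n$. So $\tilde f(c)\approx c^*$ for a unique $c^*\in C'$, and $c\mapsto c^*$ is multiplicative. The same holds for $G$ and $G'$.

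For (0), take $\tilde f$ defined on $E^{\a}\cap K$. Any $c\in C^\times\cup G$ in this field has a positive power in $E$. So $\tilde f(c)/c^*$ is a root of unity in $1+\fp$, and hence equals $1$. Thus $\tilde f$ is admissible. For (3), any $\tilde f$ on $E\<a\>^{\a}\cap K$ will do, since this field is immediate over $E$.

For (1) and (2), let $H$ be the group $s(k_1^\times)$, respectively $G_1$, and take $\tilde f$ defined on $E\<H\>$. Any finite subset of $H$ lies in a group generated by $H\cap E$ and a tuple $c$ in $H$ that is free over $E$. In case (1) this follows from Theorem~\ref{mann}. In case (2), $c$ is a single element with $vc\notin\Q\Gamma_E$. The tuple $\tilde f(c)$ is then free over $E'$, and $\tilde f(c)\approx c^*$. Lemma~\ref{move}(i) gives an isomorphism $E'\<\tilde f(c)\>\to E'\<c^*\>$ over $E'$ that sends $\tilde f(c)$ to $c^*$ and fixes all leading terms. By (F5) it is a partial elementary map of $\K'^\circ$. It follows that $f$ together with the map $c\mapsto c^*$ on $H$ is elementary. Any elementary extension of this map to $E\<H\>^{\a}\cap K$ is admissible, by Lemma~\ref{closed}.
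\end{proof}

\subsection*{Induced structure on the lifts}
We identify $C$ with $k$ and $G$ with $\Gamma$.

\begin{corollary}\label{induced}
Let $X\subseteq C^m\times G^n$ be definable in $\K$.
\begin{enumerate}
\item[(i)] If $K$ is Kaplansky or finitely ramified, then $X$ is a finite union of sets $P\times Q$, with $P$ definable in the field $k$ and $Q$ definable in the ordered group $\Gamma$.
\item[(ii)] If $K$ has mixed characteristic, then the image of $X$ under $\rv_1$, which is injective on $C$ and on $G$, is definable in $\RV(\K)$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), let $(c,g)$ and $(c',g')$ be points of $C^m\times G^n$ in an elementary extension $\K^*$ of $\K$. Suppose $\bar c,\bar c'$ have the same type over $k$, and $vg,vg'$ have the same type over $\Gamma$. Expand one copy of $\K^*$ by singleton predicates for the coordinates of $\bar c$ and $vg$, and another copy by such predicates for $\bar c'$ and $vg'$. Theorem~\ref{main} applies to the identity on $K$. So $(c,g)$ and $(c',g')$ have the same type over $K$, and (i) follows by compactness. For (ii), argue in the same way with Theorem~\ref{ramified}, naming the leading terms of the coordinates.
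\end{proof}

\subsection*{NIP}
As in \cite{BD}, a criterion of Jahnke and Simon yields a transfer result.

\begin{corollary}
If $K$ is Kaplansky or finitely ramified, then $\K$ has NIP if and only if the field $k$ has NIP.
\end{corollary}
\begin{proof}
Suppose $k$ has NIP. By \cite[Theorem 2.3]{JS}, it suffices to check two conditions in all models of the theory of $\K$. The first is that $k$ and $\Gamma$ are stably embedded, with NIP induced structure. This holds by Corollary~\ref{induced} and \cite{GS}. The second is that for $a\notin K$ in an elementary extension with $K(a)|K$ immediate, the type of $a$ over $K$ is implied by instances of NIP formulas.

Such an $a$ is a pseudolimit of a pseudocauchy sequence in $K$ of transcendental type. This sequence has no pseudolimit in $K^{\a}$, so $K^{\a}(a)$ is immediate over $K^{\a}$. As $K$ is closed in its elementary extension, Lemma~\ref{one}(i) shows that $K\<a\>$ is immediate over $K$. By Lemma~\ref{one}(ii) and Theorem~\ref{main}, the type of $a$ is then implied by its quantifier-free valued field type. Quantifier-free valued field formulas have NIP.
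\end{proof}

\section{Limits of the Theory}\label{limits}

\subsection*{The hypotheses in mixed characteristic}
We cannot drop perfectness of the residue field. Let $K$ be the completion of $\Q_p(U)$ for the Gauss valuation, so $k=\F_p(u)$. The group $k^\times$ is the product of $\F_p^\times$ and a free abelian group of infinite rank. So there is a multiplicative section $s$ of the residue map, and any such section is additive modulo $p$. For each of the $2^{\aleph_0}$ homomorphisms $\chi\colon k^\times\to(k,+)$ there is a multiplicative section $s_\chi$ with $s_\chi(x)\equiv s(x)\big(1+p\,s(\chi(x))\big)\bmod p^2$. The residue of
$$\big(s_\chi(x)+s_\chi(y)-s_\chi(x+y)\big)/p$$
is a function on $k^2$ that determines the map $x\mapsto x\chi(x)$ up to a derivation of $k$. The field $k$ has only countably many derivations and countably many definable functions. So for some $\chi$ this function is not definable in $k$.

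Nor can we omit the second condition on good substructures. Let $\K$ be an $\aleph_1$-saturated elementary extension of $K_0=W(\F_p^{\a})[1/p]$ with its usual analytic structure and lifts. Take a transcendental $y\in k$, let $k_0$ be the perfect hull of $\F_p^{\a}(y+y^{-1})$, and put
$$E_0=K_0\<s(k_0)\>,\qquad b=s(y)+s(y)^{-1}.$$
No positive power of $y$ lies in $k_0$. By Theorem~\ref{mann} over $K_0$, the element $s(y)$ is free over $E_0$, and hence so is $b$. Take $b'\ne b$ in $K$ with $b'\approx b$. Lemma~\ref{move} gives an isomorphism $E_0\<b\>\to E_0\<b'\>$ over $E_0$ with $b\mapsto b'$. Both fields have value group $\Z$ and residue field $k_0$. This follows from Proposition~\ref{adjoin} with $k_1=k_0^{\a}$, since each element of $\Aut(k_1|k_0)$ lifts to an automorphism of $K_0\<s(k_1)\>$ fixing $E_0\<b\>$. But the isomorphism is not elementary, because $b$ is definable over $E_0$ in $\K$.

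\subsection*{Hahn fields}
The use of $\wp(y)=y^p-y$ to define unexpected sets in power series fields is an old idea; see \cite{BDL,Ch} and, for the constant term map, \cite{Kar}. Together with Corollary~\ref{induced} it gives an exact answer for Hahn fields.

\begin{theorem}\label{hahn}
Let $K=C(\!(t^\Gamma)\!)$ with $\Gamma\ne\{0\}$ carry a separated analytic $\A$-structure, and let $\K=(K,C,t^\Gamma)$. Then the conclusion of Corollary~\ref{induced}\textup{(i)} holds for all definable $X$ if and only if $K$ is Kaplansky.
\end{theorem}
\begin{proof}
Suppose $K$ is not Kaplansky, so $p>0$. We show that for some $\gamma>0$ the set $P=\{p^n\gamma:n\in\N\}$ is definable in $\K$.

First let $K$ be imperfect. Take a monomial $a=ct^{-\gamma}$, with $c\in C$ and $\gamma>0$, that is not a $p$th power. We claim that $\delta\in P$ iff $dt^{-\delta}-a\in\wp(K)$ for some $d\in C$. One direction holds since $a^{p^n}-a\in\wp(K)$. Conversely, suppose $\wp(y)=dt^{-\delta}-a$ with $\delta\notin P$. Let $y_i$ be the coefficient of $t^{-p^i\gamma}$ in $y$, with $y_{-1}=0$ if $\gamma\notin p\Gamma$. Then $y_0=c+y_{-1}^p\neq0$ and $y_i=y_{i-1}^p$ for $i\geqslant1$. So the support of $y$ is not well-ordered, a contradiction.

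Next let $K$ be perfect. As $K$ is defectless with $p$-divisible value group, $C$ has a finite extension of degree divisible by $p$. By Galois theory, some finite extension $C_1$ of $C$ satisfies $\wp(C_1)\ne C_1$. The field $K_1=K\otimes_CC_1=C_1(\!(t^\Gamma)\!)$, with its subfields $K$ and $C_1$, is interpretable in $\K$. A series $f\in K_1$ with positive support lies in $\wp(K_1)$ by Hensel's lemma. One with negative support equals $\wp\big(\sum_{i\geqslant1}f^{1/p^i}\big)$. Thus $f\in\wp(K_1)$ iff its constant term is in $\wp(C_1)$. So the constant term of $f$ is $0$ iff $C_1f\subseteq\wp(K_1)$. Applying this to the series $t^{-\delta}f$, we see that the support of any $f\in K$ is definable. Now take $f=\sum_nt^{p^n\gamma}$ with any $\gamma>0$.

It remains to see that $P$ is not definable in the ordered group $\Gamma$. Otherwise the partial function $x\mapsto\max\{\delta\in P:\delta\leqslant x\}$ is definable there. By \cite[Corollary 1.10]{CH} it is piecewise linear, so it is constant or injective on each of finitely many pieces. But for each $n$ it takes the value $p^n\gamma$ at least $p^n$ times, a contradiction.
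\end{proof}

\subsection*{Power series without a monomial group}
\emph{In this subsection $C$ is an infinite field of characteristic $p>0$, and definability refers to $(C[[t]],C)$.} For $D\subseteq C$ put $D^{(q)}=\{c^q:c\in D\}$, and let $F=C^{(p)}$.

The $C[[t]]$-module $N=C(\!(t)\!)/C[[t]]$ is interpretable, and so is the additive map $S\colon N\to N$ induced by $y\mapsto y^p$. The field $F(\!(t^p)\!)$ and the ring $R_0=F[[t^p]]$ are definable, as sets of $p$th powers. Let $H$ be the image of $t^{-1}F(\!(t^p)\!)$ in $N$. It is a faithful $R_0$-module, with $F$-basis $(t^{-1-pj})_{j\geqslant0}$. For an $F$-subspace $V$ of $H^n$ put $\widetilde V=\bigoplus_{i\geqslant0}S^iV\subseteq N^n$.

\begin{lemma}\label{tilde}
If $V$ ranges over a definable family of $F$-subspaces of $H^n$, then the sets $\widetilde V$ are uniformly definable.
\end{lemma}
\begin{proof}
Let $\hat C$ be the perfect hull of $C$, and $\hat N=\hat C(\!(t)\!)/\hat C[[t]]$. Let $\hat H\subseteq\hat N$ be the $\hat C$-span of the $t^{-m}$ with $p\nmid m$. Then $\hat N=\bigoplus_iS^i\hat H$. The additive map $\pi\colon\sum S^ih_i\mapsto\sum h_i$ kills $(S-1)\hat N$, and $\pi\big(c\sum S^ih_i\big)=\sum c^{1/p^i}h_i$ for $c\in C$.

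For $z\in N$ let $D_z=\{c\in C:cz\in Ct^{-1}+(S-1)N\}$. Let $\mathcal D$ be the definable family consisting of $C$ and all $D_z$ with $D_z^{(p)}\subsetneq D_z$. Its members are infinite and closed under $p$th powers. For a power $q$ of $p$, applying $\pi$ shows that $D_{t^{-q}}=C^{(q)}$. So $C^{(q)}\in\mathcal D$, whether or not $C$ is perfect. We claim that for $y\in N^n$,
$$y\in\widetilde V\iff Dy\subseteq V+(S-1)N^n\ \text{ for some }D\in\mathcal D.$$
Write $y=\sum_{i\leqslant r}S^ih_i$ with $h_i\in\hat H^n$, and put $q=p^{r+1}$. If all $h_i\in V$, then $D=C^{(q)}$ works. Conversely, suppose $D$ works. Then $\sum_ic^{1/p^i}h_i\in V$ for all $c$ in the infinite set $D^{(q)}$. For these $c$ the vectors $(c^{1/p^i})_{i\leqslant r}$ lie in $F^{r+1}$. They span it, because a nonzero linear form gives a nonzero polynomial in $c^{1/p^r}$. So all $h_i\in V$.
\end{proof}

\begin{theorem}\label{countable}
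Every countable subset of $C^m$ is definable in $(C[[t]],C)$. In particular, if $C$ is countable or algebraically closed, then $(C[[t]],C)$ defines a subset of $C$ that is not definable in the field $C$.
\end{theorem}
\begin{proof}
Code a polynomial $P=\sum a_iT^i\in F[T]$ by $\sum S^i(a_it^{-1})\in N$. The set of codes is definable, by Lemma~\ref{tilde} for $V=Ft^{-1}$. We first show that the evaluation map $F[T]\times R_0\to R_0$ is definable.

Let $u\in R_0$. Apply Lemma~\ref{tilde} to the graph of multiplication by $u$ on $H$. This shows that the map $\tilde u\colon\sum S^ih_i\mapsto\sum S^i(uh_i)$ on $\widetilde H$ is definable, uniformly in $u$. For $h\in H$, the lemma for $V=F\cdot(t^{-1},h)$ shows that $\sum S^i(a_ih)$ is a definable function of $(P,h)$. Now $P(u)h$ is the unique element of $H$ congruent to $\sum S^i(a_ih)$ modulo $(S-\tilde u)\widetilde H$. Since $H$ is faithful, this defines $P(u)$.

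The field $F\subseteq R_0$ is infinite. So the monomials $T^n$ form a definable set: they are the $P$ with $P(1)=1$ and $P(cd)=P(c)P(d)$ for all $c,d\in F$. Next, $\deg P<n$ iff some $Q\in F[T]$ satisfies $cQ(c)=c^nP(1/c)$ for all $c\in F^\times$. This is a definable condition on $(P,T^n)$.

For $x=\sum x_nt^{pn}\in R_0$, the coefficient $x_n$ is the unique $a\in F$ such that
$$x-P(t^p)-at^{pn}\in t^{pn+1}C[[t]]\quad\text{for some }P\text{ with }\deg P<n.$$
Thus $(x,T^n)\mapsto x_n$ is definable. A nonempty countable subset of $F^m$ is the set of coefficient tuples of $m$ suitable elements of $R_0$, so it is definable. Finally, $c\mapsto c^p$ is a definable bijection $C\to F$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} J. Ax and S. Kochen, \emph{Diophantine problems over local fields I}, Amer. J. Math. 87 (1965), 605--630.

\bibitem{BDL} J. Becker, J. Denef and L. Lipshitz, \emph{Further remarks on the elementary theory of formal power series rings}, Lecture Notes in Math. 834, Springer, 1980, 1--9.

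\bibitem{BD} N. Bhardwaj and L. van den Dries, \emph{Analytic Ax-Kochen-Ersov theory with lifts of the residue field and value group}, arXiv preprint, January 2024.

\bibitem{BCN} G. Binyamini, R. Cluckers and D. Novikov, \emph{Point counting and Wilkie's conjecture for non-Archimedean Pfaffian and Noetherian functions}, Duke Math. J. 171 (2022).

\bibitem{Ch} G. Cherlin, \emph{Definability in power series rings of nonzero characteristic}, Lecture Notes in Math. 1103, Springer, 1984, 102--112.

\bibitem{CH} R. Cluckers and I. Halupczok, \emph{Quantifier elimination in ordered abelian groups}, Confluentes Math. 3 (2011), 587--615.

\bibitem{CHR} R. Cluckers, I. Halupczok and S. Rideau-Kikuchi, \emph{Hensel minimality I}, Forum Math. Pi 10 (2022); arXiv:1909.13792.

\bibitem{CL} R. Cluckers and L. Lipshitz, \emph{Fields with analytic structure}, J. Eur. Math. Soc. 13 (2011), 1147--1223.

\bibitem{DD} J. Denef and L. van den Dries, \emph{$p$-adic and real subanalytic sets}, Ann. of Math. 128 (1988), 79--138.

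\bibitem{D1} L. van den Dries, \emph{On the elementary theory of rings of Witt vectors with a multiplicative set of representatives for the residue field}, Manuscripta Math. 98 (1999), 133--137.

\bibitem{D2} L. van den Dries, \emph{Lectures on the model theory of valued fields}, Lecture Notes in Math. 2111, Springer, 2014, 55--157.

\bibitem{Er} Yu. Ershov, \emph{On elementary theories of local fields}, Algebra i Logika 4 (1965).

\bibitem{GS} Y. Gurevich and P. Schmitt, \emph{The theory of ordered abelian groups does not have the independence property}, Trans. Amer. Math. Soc. 284 (1984), 171--182.

\bibitem{HK} E. Hrushovski and D. Kazhdan, \emph{Motivic Poisson summation}, Mosc. Math. J. 9 (2009); arXiv:0902.0845.

\bibitem{JS} F. Jahnke and P. Simon, \emph{NIP henselian valued fields}, Arch. Math. Logic 59 (2020), 167--178.

\bibitem{Kap} I. Kaplansky, \emph{Maximal fields with valuations}, Duke Math. J. 9 (1942), 303--321.

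\bibitem{Kar} K. Kartas, \emph{Valued fields with a total residue map}, arXiv:2203.02374.

\bibitem{KPR} F.-V. Kuhlmann, M. Pank and P. Roquette, \emph{Immediate and purely wild extensions of valued fields}, Manuscripta Math. 55 (1986), 39--67.

\bibitem{L} L. Lipshitz, \emph{Rigid subanalytic sets}, Amer. J. Math. 115 (1993), 77--108.

\bibitem{LR} L. Lipshitz and Z. Robinson, \emph{Uniform properties of rigid subanalytic sets}, Trans. Amer. Math. Soc. 357 (2005), 4349--4377.

\bibitem{M} H. Mann, \emph{On linear relations between roots of unity}, Mathematika 12 (1965), 107--117.

\bibitem{Ne} A. Neira, \emph{Power series in $p$-adic roots of unity}, Ph.D. thesis, University of Texas at Austin.

\bibitem{R} S. Rideau, \emph{Some properties of analytic difference valued fields}, J. Inst. Math. Jussieu 16 (2017); arXiv:1401.1765.

\bibitem{S} V. Serban, \emph{On $p$-adic versions of the Manin-Mumford conjecture}, arXiv:2007.02069.

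\bibitem{TV} J. Tate and J. F. Voloch, \emph{Linear forms in $p$-adic roots of unity}, Internat. Math. Res. Notices (1996), no. 12, 589--601.

\end{thebibliography}
\end{document}
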